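\documentclass[twocolumn,aps,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Exact viscosity of interacting Eshelby relaxations with a finite lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A three-dimensional model of elastically interacting Eshelby relaxations with a finite lifetime $\tau_c$ is solved in the limit of large rearranging regions. The shear response obeys a recursion in frequency, which is proved with an error bound independent of the sample size. It yields the ratio of $\tau_c$ to the Maxwell time $\tau_M$, including the collective part of the flow, which previously had to be fitted. For regions held only by the surrounding matrix, shear modulus $G$ and recoverable compliance $J_0$ obey $\tau_c/\tau_M\geq GJ_0(GJ_0-1)$. A Kohlrausch spectrum with exponent $\beta$ then gives $\tau_c/\tau_M=C\,GJ_0(GJ_0-1)/(1-\beta GJ_0)$ with $1\leq C\leq2-\beta$. These bounds are sharp.
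\end{abstract}

\maketitle

Shear measurements on undercooled liquids fix the short time modulus $G$, the viscosity $\eta$ and the recoverable compliance $J_0$ \cite{plazek-magill,plazek-bero,tina}. In simple molecular glass formers, $GJ_0$ lies between about 2 and 3, and the creep starts with a Kohlrausch power $t^\beta$. The structural lifetime $\tau_c$ exceeds the Maxwell time $\tau_M=\eta/G$ by about a decade \cite{bo}. A theory of the flow has to connect these numbers.

Buchenau's pragmatical model \cite{visc,prag} does so with Eshelby relaxations \cite{eshelby} which exist only for a time of order $\tau_c$. Adding three separately estimated contributions to the fluidity, he obtains \cite{prag}
\begin{equation}\label{old}
\frac{\tau_c}{\tau_M}=\frac{GJ_0-1}{f_r}\left(3-f_r+\frac{f_c}{1-f_c}\right).
\end{equation}
The retardation fraction $f_r$ equals $1-\beta$ for a pure Kohlrausch spectrum. The collective fraction $f_c$ is fitted to the data.

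His later shear misfit model \cite{misfit,half,terminal} finds $\tau_c=8\tau_M$ from the irreversible jumps alone and adds the reversible ones by an ansatz. It leaves out the change of the misfit of a region caused by its neighbors \cite{terminal}. The coherent potential approximation of Ref.~\cite{srm} includes the interaction, but keeps the local rates frozen in time.

The present paper retains both the interaction and the finite lifetime. It defines a microscopic model which contains Buchenau's retardation spectrum as a limit, and solves it for large regions. The results are eq.~(\ref{main}), which replaces eq.~(\ref{old}), and the closed relations (\ref{quad}) and (\ref{kohl}), which contain no collective fit parameter.

Take an incompressible isotropic medium on a periodic cubic lattice with an odd number $n$ of cells. A shear field assigns a five-component vector to each cell. At fixed mean strain, a plastic strain field $p$ changes the stress by $-Pp$, in units of the modulus. At wave vector ${\bf q}\neq0$, $P$ removes the two shear components which a displacement transverse to ${\bf q}$ can accommodate. At ${\bf q}=0$, it is the identity. In real space, $P$ is the Eshelby interaction. It is an orthogonal projector, and its range ${\cal H}$, the stress fields in mechanical equilibrium, has dimension $D=3n+2$.

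A relaxation occupies a set $S$ of $k$ cells, of arbitrary fixed shape, at a uniformly random position. Its plastic strain is $\kappa uw$, where $u$ is its amplitude and $\kappa^2=n/(kD)<1/(3k)$. In each cell of $S$, the pattern $w$ has length $\sqrt5$ and an independent, uniformly random direction. The vector $v=\kappa Pw$ then satisfies
\begin{equation}\label{iso}
\overline{vv^T}=\frac1D\ \mbox{ on }{\cal H},\qquad |v|^2<\frac53 .
\end{equation}

With time measured in units of $\tau_c$, the stress field $\sigma$ and the amplitudes obey
\begin{equation}\label{motion}
\dot\sigma=-\sum_z v_z\dot u_z,\qquad
\dot u_z=\gamma_z\,(v_z\cdot\sigma-bu_z).
\end{equation}
The sum runs over the existing relaxations $z=(\gamma,v)$. The constant $b\geq0$ is the stiffness of the region itself, which adds to the restoring force of the matrix.

Relaxations are created with $u=0$, at the rate $\lambda(dz)$ given by $D\rho(d\gamma)$ times the distribution of $v$. Each one disappears at unit rate and leaves its plastic strain behind. In the stationary state, the set $\Omega$ of existing relaxations is therefore a Poisson set with intensity $\lambda$; brackets denote the average over it. For the moment, the rate spectrum $\rho$ has finite nonzero weight and is confined to $0<\gamma\leq\gamma_m$. Thermal noise in eq.~(\ref{motion}) would not change the mean stress, because the equations are linear.

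A step strain produces $\sigma(0)=e$, a uniform shear field of unit norm, and $G(t)/G$ is the mean of $e\cdot\sigma(t)$. Let $R(s)$ be the Laplace transform of $G(t)/G$. It will be shown that $1/R(s)$ tends for large $k$ to the solution $y(s)$ of
\begin{equation}\label{rec}
y(s)=s+f\big(Z(s+1)\big),
\end{equation}
where
\begin{equation}\label{fz}
f(Z)=\int\frac{\gamma Z}{\gamma+Z}\,\rho(d\gamma),\qquad
\frac1{Z(s)}=\frac bs+\frac1{y(s)}.
\end{equation}
The complex compliance is then $J=y(s)/(Gs)$ with $s=i\omega\tau_c$, so
\begin{equation}\label{obs}
\frac{\tau_c}{\tau_M}=y(0),\qquad GJ_0=y'(0).
\end{equation}

For $b=0$ and without the shift $s\to s+1$, eq.~(\ref{rec}) is the Marchenko-Pastur equation \cite{mp}, and the proof below adapts the usual cavity argument for it. Frequency shifts by a renewal rate are known from dynamic percolation \cite{drn,hz} and from coherent potential treatments of fluctuating potentials \cite{plh,ns}. The contributions of this paper are the proof for an elastic medium and the relations which follow for the flow.

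Eq.~(\ref{rec}) makes sense for any $\rho$ with $f(1)<\infty$, and then $f(Z)/Z\to0$ at large $Z$. Iteration from $y=s$ gives an increasing sequence, bounded by $2s$ plus a constant, and its limit is a solution. The complete Bernstein functions are closed under sums, harmonic sums, composition and pointwise limits \cite{ssv}, so $y$ is one of them. In particular, $y$ is concave, $s^2|y''|\leq2y$, and $y'\geq1$.

The logarithmic derivatives of $f$ with respect to $Z$, and of $Z$ with respect to $y$, lie between 0 and 1. Therefore
\begin{equation}\label{contr}
0\leq\frac{\partial\ln y(s)}{\partial\ln y(s+1)}\leq\frac f{s+f}.
\end{equation}
For solutions of at most linear growth, the right side tends to zero at large $s$. The logarithm of the ratio of two such solutions is bounded for $s\geq1$, so iterating eq.~(\ref{contr}) shows that they coincide.

The proof of eq.~(\ref{rec}) starts from an exact equation for the mean response. Combine $\sigma$ and the numbers $m_z=-\sqrt b\,u_z$ into one vector. Let $\tilde v_z$ have the stress part $v_z$, the entry $\sqrt b$ at the position of $m_z$, and zeros elsewhere. Eq.~(\ref{motion}) says that this state vector decays with the positive semidefinite matrix
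\begin{equation}
M(\Omega)=\sum_{z\in\Omega}\gamma_z\tilde v_z\tilde v_z^T .
\end{equation}
A creation appends a zero entry and a disappearance drops an entry. Along every history, the norm of the state can only decrease.

Let $\Psi(\Omega,t)$ be the mean state at time $t$, given that the set present at that time is $\Omega$. Since creation and disappearance obey detailed balance, $\dot\Psi=-K\Psi$ with $K=N+M$ and
\begin{align}
N\Psi(\Omega)={}&\sum_{z\in\Omega}[\Psi(\Omega)-\Psi(\Omega-z)]\nonumber\\
&+\int\lambda(dz)\,[\Psi(\Omega)-\Psi(\Omega+z)].\label{nop}
\end{align}
Here missing entries are set to zero and surplus entries are dropped.

The Mecke formula \cite{lp} states that $\langle\sum_{z\in\Omega}H(z,\Omega)\rangle=\int\lambda(dz)\langle H(z,\Omega+z)\rangle$ for any integrable $H$. It shows that $K$ is symmetric, with the quadratic form
\begin{equation}\label{form}
\langle\Psi\cdot K\Psi\rangle=\int\lambda(dz)\,
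\big\langle|\Psi^z-\Psi|^2+\gamma(\tilde v_z\cdot\Psi^z)^2\big\rangle ,
\end{equation}
where $\Psi^z(\Omega)=\Psi(\Omega+z)$, and $\Psi$ is padded with a zero for $m_z$.

The operator $K$ has a gap. If $F$ is the stress part of $\Psi$, then $v\cdot F=\tilde v_z\cdot\Psi^z-\tilde v_z\cdot(\Psi^z-\Psi)$. By the Cauchy-Schwarz inequality, the integrand of eq.~(\ref{form}) is at least $(v\cdot F)^2/(1/\gamma+b+5/3)$. With eq.~(\ref{iso}), the form is thus at least $r_0\langle|F|^2\rangle$, where $r_0=\int\rho(d\gamma)/(1/\gamma+b+5/3)$. Its first term alone is at least $\langle\sum_zm_z^2\rangle$. Together,
\begin{equation}\label{gap}
K\geq\frac{r_0}{1+r_0},
\end{equation}
independently of $k$ and $n$.

For an initial stress $g\in{\cal H}$ and $s\geq0$, now let $\Psi=(s+K)^{-1}g$, and write its stress part as $X_s(\Omega)g$. The mean ${\cal R}(s)=\langle X_s\rangle$ is a symmetric positive matrix on ${\cal H}$ which commutes with translations, and $R=e\cdot{\cal R}e$. Because every history contracts the norm, $\|X_s(\Omega)\|\leq1/s$.

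Let $j_z=\gamma\,\tilde v_z\cdot\Psi^z$ be the transformed slip rate of an added relaxation $z$. Averaging the stress part of $(s+K)\Psi=g$, and using eq.~(\ref{form}) together with $\langle\Psi\cdot(s+K)\Psi\rangle=g\cdot{\cal R}g$, gives
\begin{align}
s{\cal R}g+\int\lambda(dz)\,v\,\langle j_z\rangle&=g,\label{balance}\\
\int\lambda(dz)\,\langle j_z^2\rangle/\gamma&\leq g\cdot{\cal R}g.\label{energy}
\end{align}

To find $j_z$, split $\Psi^z$ into its entry $m_z$ and the remainder $\Psi+\Delta_z$. Evaluate $(s+K)\Psi=g$ at $\Omega+z$ and subtract the same equation at $\Omega$. The sum in eq.~(\ref{nop}) has one additional term, which is $\Psi^z-\Psi$, and $M$ supplies the additional term $\tilde v_zj_z$. Hence
\begin{align}
(s+1+K)\,\Delta_z&=-vj_z,\label{delta}\\
(s+1+N)\,m_z&=-\sqrt b\,j_z.\label{mz}
\end{align}
This is the origin of the frequency shift: the reaction of the medium reaches the relaxation only as long as it exists.

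Eq.~(\ref{mz}) gives $\langle m_z\rangle=-\sqrt b\,\langle j_z\rangle/(s+1)$. Eq.~(\ref{delta}) and the symmetry of $K$ give $\langle v\cdot\Delta_z\rangle=-\langle j_z\,v\cdot X_{s+1}v\rangle$. Define
\begin{align}
a(s)&=\frac{{\rm tr}\,{\cal R}(s)}D,\qquad \delta_z=v\cdot X_{s+1}v-a(s+1),\nonumber\\
\frac1{c_\gamma}&=\frac1\gamma+\frac b{s+1}+a(s+1).
\end{align}
The average of $j_z/\gamma=v\cdot(\Psi+\Delta_z)+\sqrt b\,m_z$ then reads
\begin{equation}
\langle j_z\rangle=c_\gamma\,[\,v\cdot{\cal R}g-\langle\delta_zj_z\rangle\,].
\end{equation}
Inserting this into eq.~(\ref{balance}), with $\Sigma=\int c_\gamma\,\rho(d\gamma)$, one has
\begin{equation}\label{exact}
(s+\Sigma)\,{\cal R}g-g=\int\lambda(dz)\,c_\gamma v\,\langle\delta_zj_z\rangle .
\end{equation}
This holds for every $k$. It remains to show that the fluctuation $\delta_z$ of the local reaction is small for large regions.

Write $w=\sum_{i=1}^{5k}\xi_ih_i$, where the $h_i$ form independent, uniformly random orthonormal frames in the cells of $S$, and the $\xi_i$ are independent signs. This reproduces the distribution of $w$. With $X_{il}=h_i\cdot X_{s+1}Ph_l$,
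\begin{align}
\delta_z&=T+\kappa^2\sum_{i\neq l}\xi_i\xi_lX_{il},\nonumber\\
T&=\kappa^2\sum_iX_{ii}-a(s+1).
\end{align}
Since $\|X_{s+1}\|\leq1$, the mean square of $\delta_z$ over the signs is at most $T^2+2\kappa^4\cdot5k\leq T^2+10/(9k)$.

Translation invariance gives $\langle\sum_iX_{ii}\rangle=(k/n)\,{\rm tr}\,{\cal R}(s+1)$, so $\langle T\rangle=0$. The Poincar\'e inequality for Poisson sets \cite{lp} then states that
\begin{equation}\label{poin}
\langle T^2\rangle\leq\int\lambda(dz')\,\big\langle[T(\Omega+z')-T(\Omega)]^2\big\rangle .
\end{equation}
By eq.~(\ref{delta}), the difference on the right is
\[
-\kappa^2\sum_ih_i\cdot(s+2+K)^{-1}(v'j^{(i)}),
\]
where $j^{(i)}$ is the slip rate of $z'$ for the source $Ph_i$ at the argument $s+1$.

Express this resolvent as an integral over histories, with the weight $\exp(-(s+2)t)$. Each history carries $v'$ into a vector of norm at most $|v'|$. That vector is multiplied by $\sum_ij^{(i)}h_i$, taken at the start of the history, which has the squared norm $\sum_i(j^{(i)})^2$. By stationarity, the mean square of the difference is therefore at most $(\kappa^4|v'|^2/4)\sum_i\langle(j^{(i)})^2\rangle$. Eq.~(\ref{energy}) gives $\int\lambda(dz')\langle(j^{(i)})^2\rangle\leq\gamma_m$ for each $i$, so
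\begin{equation}
\langle T^2\rangle\leq\kappa^4\,\frac5{12}\,5k\gamma_m\leq\frac{25\gamma_m}{108\,k}.
\end{equation}

Now let $g'$ be a unit vector in ${\cal H}$. In the signs, $g'\cdot v$ has degree one and $\delta_z$ has degree two. Bonami's lemma \cite{od} bounds the fourth moment of a polynomial of degree $d$ in independent signs by $9^d$ times the square of its second moment. The sign average of $(g'\cdot v)^2\delta_z^2$ is thus at most 27 times the product of the two mean squares. The mean square of $g'\cdot v$ does not depend on $\Omega$, and its average over the position of $S$ is $1/D$. Consequently
\begin{equation}\label{fluct}
\overline{(g'\cdot v)^2\langle\delta_z^2\rangle}\leq\frac{30+7\gamma_m}{kD}.
\end{equation}

Multiply eq.~(\ref{exact}) by $g'$ and apply the Cauchy-Schwarz inequality, using eqs.~(\ref{energy}) and (\ref{fluct}) and $\gamma c_\gamma\leq\gamma_m^2$. For the matrix $B=(s+\Sigma){\cal R}$, the result is
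\begin{equation}
\|B-1\|\leq\epsilon\,\|B\|^{1/2},\qquad
\epsilon=\gamma_m\sqrt{\frac{30+7\gamma_m}k}.
\end{equation}
It follows that $\|B-1\|\leq\epsilon(1+\epsilon)$. For $\epsilon\leq1/3$, both $\ln a(s)$ and $\ln R(s)$ thus lie within $3\epsilon$ of $-\ln(s+\Sigma)$.

But $s+\Sigma$ is just the right side of eq.~(\ref{rec}), with $1/a$ in place of $y$. Also, $f\leq\bar\gamma=\int\gamma\,\rho(d\gamma)$. By eq.~(\ref{contr}), the function $d(s)=|\ln(a(s)y(s))|$ obeys
\[
d(s)\leq3\epsilon+\frac{\bar\gamma}{s+\bar\gamma}\,d(s+1).
\]
It is bounded for $s\geq1$, and hence at most $3\epsilon(1+\bar\gamma)$ there. One more step of the recursion gives
\begin{equation}\label{error}
\big|\ln[R(s)\,y(s)]\big|\leq3\epsilon\,(2+\bar\gamma)\qquad(s\geq0).
\end{equation}

This proves eq.~(\ref{rec}). At $s=0$, it bounds the relative error of the viscosity by a constant times $k^{-1/2}$, for any sample size and any shape of the regions. The gap (\ref{gap}) bounds $R''$ uniformly, so $R'(0)$, and with it $J_0$, converges as well.

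The cutoffs of $\rho$ can now be removed. The solution increases with $\rho$ and converges to the unique solution for the full spectrum. Eq.~(\ref{rec}) extends these solutions to smooth concave functions on $s>-1$, so their slopes at $s=0$ also converge. Everything below refers to this order of limits.

The viscosity relation follows by differentiating eq.~(\ref{rec}) at $s=0$. Define the retardation fraction as $f_r=Zf'(Z)/f(Z)$, taken at $Z(1)$; it lies between 0 and 1. Then $y'(0)-1=f_r\,y(0)\,Z'(1)/Z(1)$. With the two moments
\begin{equation}
I_\nu=\int_0^\infty t^\nu e^{-t}\,\frac{G(t)}G\,dt\qquad(\nu=0,1),
\end{equation}
one has $I_0=1/y(1)$ and $I_1=y'(1)/y(1)^2$. The result is
\begin{equation}\label{main}
\frac{\tau_c}{\tau_M}=\frac{GJ_0-1}{f_r\,(1-f_e)},\qquad
f_e=\frac{I_0-I_1}{b+I_0}.
\end{equation}
Concavity of $y$ gives $0\leq f_e<1$. The collective share $f_e$ of the fluidity takes the place of the fitted $f_c$. It is fixed by $b$ and by the measurable function $G(t)$.

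Independent relaxations are the stiff limit $b\to\infty$, at fixed $\tau_r=1/(\gamma b)$ and fixed density $l(\tau_r)\,d\ln\tau_r=\rho(d\gamma)/b$. Then $bZ(s)\to s$, and eq.~(\ref{rec}) becomes
\begin{equation}
GJ=1+\int\left[\frac1{s(1+\tau_r)}+\frac{(1+\tau_r)^{-2}}{1+s\tau}\right]l\,d\ln\tau_r
\end{equation}
with $\tau=\tau_r/(1+\tau_r)$. This is the shift rule of Ref.~\cite{drn}. The second term is exactly the retardation spectrum of Ref.~\cite{prag}, and $f_r$ agrees with its definition there. In this limit $f_e=0$, and the fluidity is smaller by the factor $3-f_r$ than the lowest value eq.~(\ref{old}) allows. Within the model, any excess over $(GJ_0-1)/f_r$ is due to the interaction.

The opposite case is the soft region, $b=0$, which is driven back by the matrix alone. Here $Z=y$. Introduce
\begin{equation}
Q=\frac y{y'},\qquad \mu=-\frac{yy''}{y'^2}\geq0,\qquad Q'=1+\mu .
\end{equation}
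Eq.~(\ref{main}) says that $Q(1)=f_r(\tau_c/\tau_M)/(GJ_0-1)$, while eq.~(\ref{obs}) gives $Q(0)=(\tau_c/\tau_M)/(GJ_0)$. Subtracting the two,
\begin{equation}\label{soft}
\frac{\tau_c}{\tau_M}=\frac{C\,GJ_0(GJ_0-1)}{1-(1-f_r)GJ_0},\quad
C=1+\int_0^1\mu\,ds .
\end{equation}
The denominator is positive because $Q(1)>Q(0)$, and it is at most 1. Therefore, for every rate spectrum,
\begin{equation}\label{quad}
\frac{\tau_c}{\tau_M}\geq GJ_0\,(GJ_0-1).
\end{equation}

The bound is reached when $\rho$ has total weight $c<1$ and its rates tend to infinity. Then $f=cZ$, and $y=s/(1-c)+c/(1-c)^2$ gives equality.

This case can be checked without the recursion. Take exactly $cD$ infinitely fast relaxations with isotropic vectors in ${\cal H}$, each replaced at unit rate. They reduce the modulus at once by the factor $1-c$. Every replacement projects one random direction out of a space of dimension $(1-c)D+1$. For large $D$, the remaining mean stress therefore decays at the rate $c/(1-c)$, in agreement with $y$. The quadratic law arises because the same relaxations lower the modulus and speed up the decay of what is left.

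Kohlrausch creep corresponds to $\rho(d\gamma)=l_0\gamma^{-\beta}d\ln\gamma$ with $0<\beta<1$. Then $f=AZ^{1-\beta}$ with $A=\pi l_0/\sin\pi\beta$, and $f_r=1-\beta$. For soft regions, the viscosity is a nested radical, which for $\beta=1/2$ reads
\begin{equation}
\frac{\tau_c}{\tau_M}=A\sqrt{1+A\sqrt{2+A\sqrt{3+\cdots}}}\ .
\end{equation}

For any $\beta$, differentiating $y(s)-s=A\,y(s+1)^{1-\beta}$ twice gives
\begin{equation}\label{mu}
\mu(s)=(1-\beta)\,\frac{y(s)-s}{y(s)}\,\frac{Q(s)^2}{Q(s+1)^2}\,\big[\beta+\mu(s+1)\big].
\end{equation}
Both fractions are at most 1, since $Q$ increases. Moreover, $\mu\leq2y^2/s^2$ is bounded for $s\geq1$. Iterating eq.~(\ref{mu}) thus yields $\mu\leq\beta\sum_{i\geq1}(1-\beta)^i=1-\beta$, and eq.~(\ref{soft}) becomes
\begin{equation}\label{kohl}
\frac{\tau_c}{\tau_M}=C\,\frac{GJ_0\,(GJ_0-1)}{1-\beta GJ_0},\qquad1\leq C\leq2-\beta .
\end{equation}

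Neither bound on $C$ can be improved. For $A\to0$, one has $y\to s$, so $Q(0)\to0$, $Q(1)\to1$ and $C\to1$. For $A\to\infty$, both $y(0)\geq A^{1/\beta}$ and $Q(0)>\beta y(0)$ diverge, while $Q'\leq2$. The two fractions in eq.~(\ref{mu}) then tend to 1 uniformly on bounded intervals. Iterating with $\mu\geq0$ gives $\mu\to1-\beta$, so $C\to2-\beta$.

Eq.~(\ref{kohl}) implies that $GJ_0$ stays below $1/\beta$ and tends to $1/\beta$ for large $\tau_c/\tau_M$. Exponents between $1/2$ and $1/3$ then give $GJ_0$ between 2 and 3, whatever the exact lifetime. In the stiff limit, by contrast, $GJ_0$ grows linearly with $\tau_c/\tau_M$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
substance & $\beta$ & $\tau_c/\tau_M$ & $GJ_0$ & $GJ_0$ & $GJ_0$\\
 & & & fitted & soft & stiff\\
\hline
TNB     & 0.37 & 14.2 & 3.03 & 2.04--2.20 & 9.9\\
aroclor & 0.37 & 12.4 & 2.42 & 2.00--2.16 & 8.8\\
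OTP     & 0.37 & 13.2 & 2.64 & 2.02--2.18 & 9.3\\
6-PPE   & 0.39 & 12.7 & 2.37 & 1.96--2.10 & 8.7\\
DC704   & 0.46 & 11.2 & 2.43 & 1.77--1.86 & 7.0\\
5-PPE   & 0.48 & 10.3 & 2.39 & 1.71--1.79 & 6.4\\
\hline
\end{tabular}
\caption{The three left numerical columns are from Table I of Ref.~\cite{prag}, for the liquids without an excess wing (DC704 at 216 K, 5-PPE at 252.5 K). The soft column solves eq.~(\ref{kohl}) for $GJ_0$ with $C=2-\beta$ and $C=1$. The stiff column is $1+(1-\beta)\tau_c/\tau_M$.}
\label{tab}
\end{table}

Table~\ref{tab} compares the two limits with published parameters. Independent relaxations overestimate $GJ_0$ by a factor of 2.7 to 3.7. Soft regions underestimate it by 11 to 33 percent, with nothing adjusted. All sixteen entries of the original table satisfy eq.~(\ref{quad}).

Three of the six liquids have $\beta GJ_0$ between 1.1 and 1.2. Taken at face value, they require $b>0$ or a departure from the pure power law. The comparison is only indicative, because the inputs are fit parameters of the pragmatical model, and other models give different values for the same data \cite{half}.

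The scope of the derivation is limited in three ways. The relaxations are linear elements with a random internal pattern, not two-state systems. The lifetime is an input, as in Ref.~\cite{prag}. Finally, the bound (\ref{error}) grows with the fastest rate. It establishes the limit of large regions, but does not certify its accuracy for regions of ten to a hundred molecules.

In summary, the shear response of large interacting Eshelby regions with a finite lifetime follows from one recursion in frequency. It makes the collective part of the flow calculable. For soft regions, it replaces the linear relation between $\tau_c/\tau_M$ and the recoverable compliance by a sharp quadratic bound. With a Kohlrausch spectrum, it fixes $\tau_c/\tau_M$ from $GJ_0$ and $\beta$ to within the factor $2-\beta$.

\begin{thebibliography}{99}
\bibitem{plazek-magill} D. J. Plazek and J. H. Magill, J. Chem. Phys. {\bf 45}, 3038 (1966)
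\bibitem{plazek-bero} D. J. Plazek, C. A. Bero and I.-C. Chay, J. Non-Cryst. Solids {\bf 172-174}, 181 (1994)
\bibitem{tina} T. Hecksher, N. B. Olsen, K. A. Nelson, J. C. Dyre and T. Christensen, J. Chem. Phys. {\bf 138}, 12A543 (2013)
\bibitem{bo} B. Jakobsen, T. Hecksher, T. Christensen, N. B. Olsen, J. C. Dyre and K. Niss, J. Chem. Phys. {\bf 136}, 081102 (2012)
\bibitem{visc} U. Buchenau, Phys. Rev. E {\bf 93}, 032608 (2016)
\bibitem{prag} U. Buchenau, Phys. Rev. E {\bf 95}, 062603 (2017); arXiv:1609.09868
\bibitem{eshelby} J. D. Eshelby, Proc. Roy. Soc. {\bf A241}, 376 (1957)
\bibitem{misfit} U. Buchenau, J. Chem. Phys. {\bf 148}, 064502 (2018)
\bibitem{half} U. Buchenau, J. Chem. Phys. {\bf 149}, 044508 (2018)
\bibitem{terminal} U. Buchenau, arXiv:2112.00587
\bibitem{srm} W. Schirmacher, G. Ruocco and V. Mazzone, Phys. Rev. Lett. {\bf 115}, 015901 (2015); see also arXiv:1510.05868
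\bibitem{mp} V. A. Marchenko and L. A. Pastur, Math. USSR-Sb. {\bf 1}, 457 (1967)
\bibitem{drn} S. D. Druger, M. A. Ratner and A. Nitzan, Phys. Rev. B {\bf 31}, 3939 (1985)
\bibitem{hz} A. K. Harrison and R. Zwanzig, Phys. Rev. A {\bf 32}, 1072 (1985)
\bibitem{plh} D. Paquet and P. Leroux-Hugon, Phys. Rev. B {\bf 29}, 593 (1984)
\bibitem{ns} P. Neu and R. Speicher, Z. Phys. B {\bf 95}, 101 (1994)
\bibitem{ssv} R. L. Schilling, R. Song and Z. Vondra\v{c}ek, {\it Bernstein Functions}, 2nd ed., de Gruyter, Berlin 2012, Chapters 6 and 7
\bibitem{lp} G. Last and M. Penrose, {\it Lectures on the Poisson Process}, Cambridge University Press 2017, Theorems 4.1 and 18.7
\bibitem{od} R. O'Donnell, {\it Analysis of Boolean Functions}, Cambridge University Press 2014, Section 9.1
\end{thebibliography}

\end{document}
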